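\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\vx}{\mathbf x}
\newcommand{\rG}{{\rm G}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\tz}{\tilde z}

\title{\Large\bf Stability of sliding Luttinger liquids in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

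\begin{document}
\maketitle

\begin{abstract}
We study lattice arrays of parallel or crossed Luttinger chains in bosonized form, perturbed by interchain Josephson hopping and by backscattering at the same time. These terms destroy exact solvability and the conservation of charge on each chain. We prove that the ground state remains a Luttinger liquid if their amplitudes are small and non-negative and all vertex operators they generate have scaling dimension larger than 2 (larger than 3 for crossed chains). We also construct a translation invariant, finite-range density-density interaction between identical single-channel chains for which this condition holds for every vertex operator. Together, these results establish a sliding Luttinger liquid phase in 2+1 dimensions. Its correlations obey upper and lower power-law bounds with non-universal exponents, its density response is metallic, and for parallel chains its transverse correlations decay faster than any power.
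\end{abstract}

\section{Introduction}
In this paper, we prove that Luttinger-liquid behavior can survive in two spatial dimensions (2D) when charge is allowed to hop between chains. Our starting point is the Mattis model \cite{Mattis}, which consists of two orthogonal sets of Luttinger chains coupled by density-density interactions. De Woul and Langmann \cite{dWL} solved this model by bosonization and found interaction-dependent exponents. Their solution uses that the numbers of left- and right movers on each chain are conserved. The lattice systems one wants to describe have no such conservation laws, and they left open whether Luttinger-liquid behavior survives terms that break them (\cite{dWL}, Section~5, Remarks~4--7). We give a positive answer for a large class of such terms, and for a suitable choice of the density-density interactions.

\subsection{Coupled Luttinger chains}
A Luttinger chain $j$ is described by a phase field $\theta_j$ and a dual field $\phi_j$. Two kinds of perturbations compete. {\em Josephson hopping}, such as $\cos(\theta_j-\theta_{j+1})$, moves a boson or a fermion pair to another chain and favors a 2D superconductor. {\em Backscattering}, such as $\cos(\phi_j-\phi_{j+1})$ or $\cos\phi_j$, favors a crystal or an insulator. For independent chains the two interchain terms are never both irrelevant. This is why Luttinger liquids are expected to be unstable even when single-fermion hopping is irrelevant \cite{Yak}.

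Forward scattering between the chains removes this constraint. It was proposed in \cite{EFKL,VC,MKL} that it can stabilize a new phase of matter, called the {\em smectic metal} or {\em sliding Luttinger liquid}. This would realize a form of the 2D Luttinger liquid sought by Anderson \cite{Anderson}. The proposal rests on power counting, and it raises two questions. Does power counting predict the true ground state at non-zero coupling? And can all multi-chain operators, which are generated even if initially absent, be irrelevant at once?

\subsection{Summary of results}
The Hamiltonians we consider are formally given by
\begin{equation}
\begin{split}
H=\int dx\Bigl[&\frac1{4\pi}\sum_{j,j'}\bigl(A_{j-j'}\,\partial_x\phi_j\,\partial_x\phi_{j'}+B_{j-j'}\,\partial_x\theta_j\,\partial_x\theta_{j'}\bigr)\\
&-\sum_q z_q\cos\Bigl(\sum_jq_j\theta_j\Bigr)-\sum_m\tz_m\cos\Bigl(\sum_jm_j\phi_j\Bigr)\Bigr]
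\end{split}
\end{equation}
with finite-range $A,B$, integer vectors $q,m$, and couplings $z_q,\tz_m\geq0$. We regularize them on a lattice. We also allow two crossed sets of chains, as in the Mattis model.

Theorem~\ref{stability} answers the first question. Suppose that every vertex operator generated by the $\theta$-terms, and every one generated by the $\phi$-terms, has scaling dimension larger than 2. For crossed chains, replace 2 by 3. Then, for small couplings, the ground state has the correlations and the density response of a Luttinger liquid. The bounds are uniform in the length and in the number of the chains.

Theorem~\ref{existence} answers the second question. It gives a finite-range $A$, with $B=1$, for which all vertex operators have scaling dimension as large as we wish. The resulting phase is described in Corollary~\ref{phase}. For bosonic chains it is a 2D Bose metal that is stable under single-particle hopping. For fermionic chains it is a non-Fermi liquid that is stable under pair hopping and backscattering. Hopping of unpaired fermions has a sign problem and is not covered; see Section~\ref{final}.

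\subsection{Related work}
Sliding phases were predicted for stacks of classical XY models in \cite{OLT}, and for quantum chains in \cite{EFKL,VC,MKL}. The last reference includes crossed arrays. These works test a restricted set of operators. In \cite{VC} the stable region shrinks drastically when more operators are added, and \cite{MKL} leaves the general multi-chain operators open. Plamadeala, Mulligan and Nayak \cite{PMN} recognized the second question as a problem about lattices without short vectors. They solved it for arrays of wires with 23 fermionic or 24 bosonic channels each; see also \cite{MN}. Theorem~\ref{existence} does this for identical single-channel chains with density-density interactions only.

All these works are perturbative, and we know of no earlier proof that a sliding Luttinger liquid is stable. The existence of sliding phases with short-range interactions has in fact been disputed \cite{VKO}, on the grounds that the renormalization group argument ignores the compactness of the phases. We do not treat the classical models simulated in \cite{VKO}, but our models do have compact phases and phase slips. Rigorous results on Luttinger liquids with many channels include the weak-coupling constructions for a flat Fermi surface \cite{VM} and for quantum Hall edges \cite{MP}.

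Our proof has two ingredients. The first is a correlation inequality that separates the $\theta$-terms from the $\phi$-terms. It uses Ginibre's duplication method \cite{Ginibre} and is analogous to inequalities for the quantum XY model \cite{BLU}. Separating two competing perturbations by correlation inequalities goes back to work on clock models \cite{EPS,FS}. The second ingredient is a multiscale expansion into neutral clusters. Its scheme is due to Fr\"ohlich and Spencer \cite{FS} and uses the complex translations of \cite{McS}. For one component, Marchetti, Klein and Perez \cite{MKP} and Marchetti and Klein \cite{MK} developed it at small activity, the latter up to the sharp threshold; see \cite{DH,Falco} for renormalization group proofs. We need a version for infinitely many coupled components with different velocities, in continuous time, and with a threshold that does not grow with the number of components. We prove it in full.

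\subsection{Notation and conventions}
We write $(\cdot,\cdot)$ for $\ell^2$ scalar products and $\theta(f)=(f,\theta)$. Distances $|\cdot|$ are taken in the maximum norm. Constants $c,C>0$ may change from line to line. They never depend on the volume or on the individual couplings.

\subsection{Plan of paper}
Section~\ref{prereq} defines the model and states the correlation inequalities. Section~\ref{results} contains the main results. In Section~\ref{expansion} we prove Theorem~\ref{stability} by a multiscale expansion. Section~\ref{final} discusses what remains open. Appendices~\ref{appA}--\ref{appC} contain the proofs of the auxiliary statements.

\section{Prerequisites}\label{prereq}
\subsection{The model}
Let $S=\{+\}$ and $d=2$ (the {\em parallel array}), or $S=\{+,-\}$ and $d=3$ (the {\em crossed array}). Set $\Lambda_N=\{\vx\in\Z^2:-N<x_\pm\leq N\}$. A {\em site} is a pair $(s,\vx)\in S\times\Lambda_{2N}$. It lies on the {\em chain} $j=(s,x_{-s})$, at position $x=x_s$.

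The Hilbert space is $L^2(\R^{S\times\Lambda_{2N}})$, with coordinates $\theta_j(x)$. We define
\begin{equation}
n_j(x)=-\ii\frac{\partial}{\partial\theta_j(x)},\qquad \phi_j(x)=2\pi\sum_{x'\geq x}n_j(x'),
\end{equation}
and $\nabla\theta_j(x)=\theta_j(x)-\theta_j(x-1)$, where $\theta_j(-2N)=0$. Then $2\pi n=\nabla^*\phi$ and
\begin{equation}\label{ccr}
[\theta_j(x),\phi_{j'}(x')]=2\pi\ii\,\delta_{j,j'}\,1_{x\geq x'}.
\end{equation}

Let $A(p)$ and $B(p)$ be strictly positive, even trigonometric polynomials. They act as convolution operators in the transverse coordinate $x_{-s}$, with periodic boundary conditions, separately for each $s$ and $x_s$.

A {\em charge vector} is a finitely supported real function $Q$ on the chains of the infinite array. We write $e_j$, or just $e$, for a unit charge on one chain. A function $q$ on sites has the charge vector $[q]_j=\sum_xq_j(x)$. We fix two groups $\cG_\theta,\cG_\phi$ of integer charge vectors and a range $R_*<\infty$.

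\begin{definition}
A Hamiltonian is {\em $\epsilon$-admissible} if it has the form $H=H_\rG-V$ with
\begin{equation}\label{H}
\begin{split}
H_\rG&=\pi(n,\bA n)+\frac1{4\pi}(\nabla\theta,\bB\nabla\theta),\\
V&=\sum_qz_q\cos\theta(q)+\sum_m\tz_m\cos\phi(m),
\end{split}
\end{equation}
where:
\begin{itemize}
\item[(i)] $\bA,\bB$ are real symmetric matrices with $\|\bA-A\|\leq\epsilon$ and $\|\bB-B\|\leq\epsilon$;
\item[(ii)] $q,m$ run over non-zero integer-valued functions on $S\times\Lambda_N$ whose $\ell^1$ norm and support diameter are at most $R_*$, and which satisfy $[q]\in\cG_\theta$ and $[m]\in\cG_\phi$;
\item[(iii)] $0\leq z_q\leq\epsilon$ and $0\leq\tz_m\leq\epsilon$.
\end{itemize}
\end{definition}

The perturbations need not be translation invariant. The restriction of $V$ to $\Lambda_N$ is a volume cutoff, removed as $N\to\infty$. We always take $\epsilon$ so small that $\bA$ and $\bB$ are positive definite.

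\begin{remark}
For finite-range $\bA,\bB$, the Hamiltonian is local. Write $\theta=\vartheta+2\pi k$ with $\vartheta\in[0,2\pi)$ and $k$ an integer. The Hilbert space then factorizes into a compact phase $\vartheta$ for each site and an integer $\nabla k$ for each bond. The operator $\ee^{\ii\phi_j(x)}$ changes one bond integer, i.e.\ it is a phase slip. This is the Hamiltonian Villain regularization of a Luttinger chain \cite{FaS,CS}.
\end{remark}

\begin{remark}\label{dictionary}
For bosonic chains, and for electron chains with a spin gap, $\ee^{\ii\theta}$ is the boson or pair field and $\ee^{\ii\phi}$ is the density wave operator. For spinless fermions, the regularized right- and left movers are
\begin{equation}
\psi_{r,j}(x)=\mathcal R_j\,\ee^{\ii[\theta_j(x)+r\phi_j(x)/2]},\qquad r=\pm,
\end{equation}
with anticommuting Klein factors $\mathcal R_j=\mathcal R_j^\dag=\mathcal R_j^{-1}$. By \eqref{ccr} they anticommute at distinct sites. Pair hopping corresponds to $[q]=2e_j-2e_{j'}$, and interchain backscattering to $[m]=e_j-e_{j'}$.

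For $A=v_F(1+\gamma_1)/2$ and $B=2v_F(1-\gamma_1)$, $H_\rG$ is a lattice version of the bosonized Mattis Hamiltonian. The coupling $\gamma_2$ of \cite{dWL} is an off-diagonal part of $\bA$. Non-constant $A,B$ correspond to the general potentials in \cite{dWL}, Section~5, Remark~8.
\end{remark}

\subsection{Ground state correlation functions}
The operator $H_\rG$ describes finitely many oscillators with positive frequencies, and $V$ is bounded. Each $\cos\phi(m)$ is an average of two translations. Hence $H$ has compact resolvent and $\ee^{-\tau H}$ is positivity improving. There is therefore a unique ground state $\Omega>0$, with energy $E$.

For operators $F_i$ labeled by imaginary times $\tau_1>\dots>\tau_l$ we set
\begin{equation}
\langle F_1\cdots F_l\rangle=\bigl\langle\Omega,F_1\ee^{-(\tau_1-\tau_2)(H-E)}F_2\cdots F_l\Omega\bigr\rangle .
\end{equation}
Time ordering is always understood. A {\em point} $u=(s,\vx,\tau)$ is a site together with a time, and $|u-u'|$ is the distance between $(\vx,\tau)$ and $(\vx',\tau')$. For finitely supported real functions $f,g$ on points, $\ee^{\ii[\theta(f)+\phi(g)]}$ is the time-ordered product of the corresponding equal-time exponentials.

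We write $\langle\cdot\rangle_{z,\tz}$ to display the couplings, and $\langle\cdot\rangle_\rG=\langle\cdot\rangle_{0,0}$. Since the ground states of $H$ and $H_\rG$ are not orthogonal,
\begin{equation}\label{dyson}
\langle F\rangle=\lim_{T\to\infty}\frac{\bigl\langle F\exp\int_{-T}^TV(\tau)d\tau\bigr\rangle_\rG}{\bigl\langle\exp\int_{-T}^TV(\tau)d\tau\bigr\rangle_\rG}.
\end{equation}
All expectations are invariant under $(\theta,\phi)\to(-\theta,-\phi)$.

\subsection{Duality and correlation inequalities}
Let $\vx'=(1,1)-\vx$. The map $\theta(s,\vx)\to\phi(s,\vx')$, $\phi(s,\vx)\to-\theta(s,\vx')$ preserves \eqref{ccr}, so it is unitarily implemented. Up to this reflection, it exchanges $(A,\bA,z,\cG_\theta)$ and $(B,\bB,\tz,\cG_\phi)$. We call this map {\em duality}.

\begin{proposition}\label{ginibre}
For all finitely supported real $f,g$,
\begin{gather}
0\leq\langle\cos\theta(f)\rangle_{0,\tz}\leq\langle\cos\theta(f)\rangle_{z,\tz}\leq\langle\cos\theta(f)\rangle_{z,0},\label{g1}\\
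0\leq\langle\cos\phi(g)\rangle_{z,0}\leq\langle\cos\phi(g)\rangle_{z,\tz}\leq\langle\cos\phi(g)\rangle_{0,\tz},\label{g2}\\
\bigl|\langle\ee^{\ii[\theta(f)+\phi(g)]}\rangle\bigr|\leq\langle\cos\theta(f)\rangle\langle\cos\phi(g)\rangle.\label{g3}
\end{gather}
\end{proposition}
\noindent({\em Proof:} See Appendix~\ref{appA}.)

\section{The sliding Luttinger liquid}\label{results}
\subsection{Stability}
Let $\kappa=\sqrt{B/A}$ and $v=\sqrt{AB}$. The scaling dimensions of the vertex operators with charge vector $Q$ are
\begin{equation}
\Delta_\theta(Q)=\frac12\sum_{s\in S}\int_{-\pi}^\pi\frac{dp}{2\pi}\frac{|\hat Q_s(p)|^2}{\kappa(p)},\qquad
\Delta_\phi(Q)=\frac12\sum_{s\in S}\int_{-\pi}^\pi\frac{dp}{2\pi}\kappa(p)|\hat Q_s(p)|^2,
\end{equation}
where $\hat Q_s$ is the Fourier transform in the transverse coordinate. Our hypothesis is the {\em irrelevance condition}
\begin{equation}\label{irr}
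\inf_{Q\in\cG_X\setminus\{0\}}\Delta_X(Q)>d\qquad\text{for }X=\theta,\phi.
\end{equation}
The perturbation can mix an operator of charge $\lambda e_j$ with any operator whose charge differs by an element of $\cG_X$. We therefore also define
\begin{equation}
\bar\Delta_X(\lambda)=\inf_{j}\inf_{Q\in\cG_X}\Delta_X(\lambda e_j+Q).
\end{equation}

The observables of interest are the two-point functions
\begin{equation}
\Gamma_X^\lambda(u,u')=\bigl\langle\ee^{\ii\lambda X(u)}\ee^{-\ii\lambda X(u')}\bigr\rangle
\end{equation}
and the density response $\chi(\omega)=\int d\tau\,\ee^{\ii\omega\tau}\langle n(\tau)n(0)\rangle$, which is a matrix indexed by sites. Let $\chi_0$ be the response for $\bA=A$, $\bB=B$, $V=0$. In terms of the momenta $k$ along the chains and $p$ across them,
\begin{equation}\label{chi0}
\chi_0=\frac1{2\pi}\frac{B(p)\hat k^2}{\omega^2+v(p)^2\hat k^2},\qquad \hat k=2|\sin(k/2)|.
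\end{equation}

\begin{theorem}\label{stability}
Assume \eqref{irr}, and let $0<\eta<1$. There are $\epsilon,c,C>0$ such that the following holds for all $\epsilon$-admissible Hamiltonians and for $X=\theta,\phi$. Parts (a)--(c) refer to any limit point as $N\to\infty$ with $u,u'$ fixed.

\noindent{\bf (a)} For $\lambda\in\{\frac12,1,2\}$ and all $u,u'$,
\begin{equation}
0\leq\Gamma^\lambda_X(u,u')\leq C(1+|u-u'|)^{-2(1-\eta)\bar\Delta_X(\lambda)}.
\end{equation}
For the parallel array, if $\bar\Delta_X(\lambda)>0$, then also
\begin{equation}
\Gamma^\lambda_X(u,u')\leq C\exp\bigl(-c|x_--x_-'|^{c}\bigr).
\end{equation}
{\bf (b)} For $\lambda\in\{1,2\}$ and $u,u'$ on the same chain,
\begin{equation}
\Gamma^\lambda_X(u,u')\geq c(1+|u-u'|)^{-2(1+\eta)\lambda^2\Delta_X(e)}.
\end{equation}
{\bf (c)} For $u,u'$ on the same chain,
\begin{equation}
|\langle\psi_r^\dag(u)\psi_r(u')\rangle|\leq C(1+|u-u'|)^{-2(1-\eta)[\bar\Delta_\theta(1)+\bar\Delta_\phi(1/2)]}.
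\end{equation}
{\bf (d)} For all $N\geq C$ and all real $\omega$, $\|\chi(\omega)-\chi_0(\omega)\|\leq\eta$.
\end{theorem}
\noindent({\em Proof:} See Section~\ref{expansion}.)

\medskip
When $\bar\Delta_\theta(1)$ and $\bar\Delta_\phi(1)$ are positive, Part~(a) excludes long-range order of the boson field and of the density wave. For parallel chains it also shows that coherence is confined to the direction of the chains. Part~(b) excludes exponential decay. Part~(d) shows that the system is compressible, and that its response keeps the singularity of \eqref{chi0} at $k=\omega=0$ which is characteristic of a sound mode.

\subsection{Existence}
Nearest-neighbor hopping already generates all integer vectors of total charge zero. So \eqref{irr} is a condition on infinitely many multi-chain operators. We now show that it can be met. Let $I_l$ denote the modified Bessel functions. Recall that $I_0(\beta)>1$ for $\beta>0$, and that $I_0(\beta)\to\infty$ as $\beta\to\infty$.

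\begin{theorem}\label{existence}
Let $\beta>0$, $0<\eta<1/2$, and $B=1$. There is a positive, even trigonometric polynomial $A$ with $|\log A|\leq2\beta+\eta$ such that, for $X=\theta,\phi$,
\begin{equation}
|2\Delta_X(e)-I_0(\beta)|\leq\eta,\qquad 2\Delta_X(Q)\geq2I_0(\beta)-\eta
\end{equation}
for all integer $Q$ with $\|Q\|_2^2\geq2$. In particular, $\Delta_X(Q)\geq\Delta_X(e)$ for all integer $Q\neq0$.
\end{theorem}

\begin{proof}
Let $\kappa_\mu(p)=\exp(\beta\cos(\mu\cos p))$ with $\mu>0$. Then
\[
\kappa_\mu(p)^{\pm1}=\sum_{l\in\Z}(\pm1)^lI_l(\beta)\,\ee^{\ii l\mu\cos p},\qquad \sum_lI_l(\beta)=\ee^\beta.
\]
At each $p$, the second or the third derivative of $\cos p$ has modulus at least $1/\sqrt2$. By van der Corput's lemma, all Fourier coefficients of $\ee^{\ii l\mu\cos p}$ are therefore bounded by $C|l\mu|^{-1/3}$ for $l\neq0$.

Let $\eta'>0$. Choose $\mu$ large, and then choose an even trigonometric polynomial $A$ uniformly close to $\kappa_\mu^{-2}$. We obtain $|\log A|\leq2\beta+\eta$ and, for both $f=\kappa$ and $f=1/\kappa$,
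\[
f\geq\ee^{-\beta-1},\qquad |\hat f(l)-I_0(\beta)\delta_{l,0}|\leq\eta'\quad(l\in\Z).
\]
Let $b=2I_0(\beta)\ee^{\beta+1}$. If $\|Q\|_2^2\geq b$, then $(Q,fQ)\geq2I_0(\beta)$. If $2\leq\|Q\|_2^2<b$ and $Q$ is integer, then $\|Q\|_1\leq\|Q\|_2^2<b$, so
\[
(Q,fQ)\geq I_0(\beta)\|Q\|_2^2-\eta'\|Q\|_1^2\geq2I_0(\beta)-\eta'b^2.
\]
Take $\eta'=\eta/b^2$. The last claim follows from $2I_0-\eta\geq I_0+\eta$.
\end{proof}

The last step of this proof is the incoherence argument familiar from sparse approximation.

\begin{corollary}\label{phase}
Let $A,B$ be as in Theorem~\ref{existence} with $I_0(\beta)\geq4$. Let $\cG_\theta=\cG_\phi$ consist of all integer vectors with even total charge. For both arrays, every $R_*$ and every $0<\eta<1$, there is $\epsilon>0$ such that all $\epsilon$-admissible Hamiltonians satisfy, as $N\to\infty$,
\begin{equation}
c\,(1+|u-u'|)^{-2(1+\eta)\Delta_X(e)}\leq\Gamma_X^1(u,u')\leq C(1+|u-u'|)^{-2(1-\eta)\Delta_X(e)}
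\end{equation}
for $X=\theta,\phi$ and $u,u'$ on the same chain. The fermion two-point function is $O(|u-u'|^{-(1-\eta)K})$ with $K=2\Delta_\theta(e)+\Delta_\phi(e)/2$.
\end{corollary}

\begin{proof}
A non-zero vector of even total charge has $\|Q\|_2^2\geq2$, so \eqref{irr} holds. For $Q\in\cG_X$, the integer vectors $e_j+Q$ and $e_j+2Q$ are non-zero. Hence $\bar\Delta_X(1)=\Delta_X(e)$ and $\bar\Delta_X(1/2)=\Delta_X(e)/4$. Now apply Theorem~\ref{stability}.
\end{proof}

This includes all charge-conserving Josephson terms and all interchain backscattering terms of bounded range and order, with small non-negative amplitudes. The exponents $\Delta_X(e)$ vary continuously when $A$ is multiplied by a constant. For small $\eta$, the fermion two-point function is absolutely summable along a chain, so the momentum distribution has no Fermi step.

\begin{remark}\label{weak}
For parallel fermion chains, the forward scattering can be arbitrarily weak in operator norm. Free fermions correspond to $A=1/4$, $B=1$. Take any small $\beta>0$ and $\eta<2I_0(\beta)-2$ in Theorem~\ref{existence}, and replace $A$ by $A/4$. Then $\Delta_\theta(2Q)$ and $\Delta_\phi(Q)$ are at least $2I_0(\beta)-\eta>2$ for all integer $Q\neq0$ of total charge zero. So \eqref{irr} holds for the groups generated by pair hopping and interchain backscattering. Here it matters that the threshold in Theorem~\ref{stability} is exactly 2.
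\end{remark}

\section{Multiscale expansion}\label{expansion}
\subsection{Reduction to one family of perturbations}
For $\tz=0$ the model has a positive functional integral. Under $\langle\cdot\rangle_\rG$, the field $\theta(u)$ is a centered Gaussian process with continuous paths. We denote its expectation by $\E$. Its Cameron--Martin form is
\begin{equation}
\cE(a)=\frac1{2\pi}\int d\tau\,\bigl[(\dot a,\bA^{-1}\dot a)+(\nabla a,\bB\nabla a)\bigr].
\end{equation}
We write $\cE_0$ for this form with $\bA=A$ and $\bB=B$. For a function $\sigma$ on points, let
\begin{equation}\label{Z}
Z_T(\sigma)=\E\exp\Bigl(\int_{-T}^Td\tau\sum_qz_q\cos\bigl(\theta(q,\tau)+\sigma(q,\tau)\bigr)\Bigr).
\end{equation}
We call $\sigma$ a {\em shift} if it is piecewise $C^1$ in $\tau$ with finitely many jumps, all in $2\pi\Z$. In $\cE(\sigma)$ the jumps are left out of $\dot\sigma$. We let $J(\sigma)$ be the number of points at which $\nabla\sigma$ jumps.

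\begin{proposition}\label{onesided}
Assume \eqref{irr} for $X=\theta$, and let $\tz=0$. For every sufficiently small $\delta>0$ there is $\epsilon>0$ such that the following holds for $\epsilon$-admissible Hamiltonians.

\noindent{\bf (a)} The upper bounds in Theorem~\ref{stability}(a) hold for $X=\theta$ and $\eta=5\delta$.

\noindent{\bf (b)} For all $N\geq C$, all $T$, and all shifts $\sigma$,
\begin{equation}\label{stiff}
Z_T(\sigma)\geq Z_T(0)\,\ee^{-\delta\cE(\sigma)-\delta J(\sigma)}.
\end{equation}
\end{proposition}
\noindent({\em Proof:} See Section~\ref{proofprop}.)

\begin{proof}[Proof of Theorem~\ref{stability}]
Take $\delta$ small compared with $\eta$. Part~(a) follows from \eqref{g1}, Proposition~\ref{onesided}(a) and duality. Part~(c) follows from (a) and \eqref{g3}.

For (b), let $g$ be integer-valued and put $\sigma(u)=\ii\langle\phi(g)\theta(u)\rangle_\rG$. By Appendix~\ref{appC}, $\sigma$ is a real shift with $J(\sigma)=|{\rm supp}\,g|$ and $\cE(\sigma)=\langle\phi(g)^2\rangle_\rG$. Wick's theorem gives, for finitely supported $\rho$,
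\[
\langle\ee^{\ii\phi(g)}\ee^{\ii\theta(\rho)}\rangle_\rG=\ee^{-\cE(\sigma)/2}\,\E\,\ee^{\ii\theta(\rho)+\ii\sigma(\rho)}.
\]
Insert this in the expansion of \eqref{dyson}, and use \eqref{g2} and \eqref{stiff}:
\[
\langle\cos\phi(g)\rangle\geq\langle\cos\phi(g)\rangle_{z,0}=\ee^{-\cE(\sigma)/2}\lim_{T\to\infty}\frac{Z_T(\sigma)}{Z_T(0)}\geq\ee^{-(\frac12+\delta)\langle\phi(g)^2\rangle_\rG-\delta|{\rm supp}\,g|}.
\]
Now take $g=\lambda(\delta_u-\delta_{u'})$ and use the Gaussian estimate \eqref{gauss}. This proves (b) for $\phi$, and duality gives it for $\theta$.

For (d), first let $\tz=0$ and put $\sigma(u)=\langle\theta(f)\theta(u)\rangle_\rG$. Then $J(\sigma)=0$ and $\cE(\sigma)=\langle\theta(f)^2\rangle_\rG$. At finite $T$, a Gaussian translation shows that the expectation of $\ee^{t\theta(f)}$ equals $\ee^{t^2\cE(\sigma)/2}Z_T(t\sigma)/Z_T(0)$. Apply \eqref{stiff}, expand to second order in $t$, and let $T\to\infty$. This gives
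\begin{equation}\label{var}
\langle\theta(f)^2\rangle_{z,0}\geq(1-2\delta)\langle\theta(f)^2\rangle_\rG.
\end{equation}
Let $\cC(\omega)$ be the Fourier transform of $\langle\theta(\tau)\theta(0)\rangle$. Since \eqref{var} holds for all $f$, Bochner's theorem gives $\cC_{z,0}(\omega)\geq(1-2\delta)\cC_\rG(\omega)$ as matrices.

For $\tz=0$ we have $[H,\theta]=-2\pi\ii\bA n$. The spectral theorem and the double commutator $[\theta,[H,\theta]]=2\pi\bA$ then give the sum rule
\[
\omega^2\cC(\omega)+4\pi^2\bA\chi(\omega)\bA=2\pi\bA .
\]
It holds for the couplings $(z,0)$ and $(0,0)$. Subtracting the two identities,
\[
4\pi^2\bA(\chi_{z,0}-\chi_\rG)\bA\leq2\delta\omega^2\cC_\rG\leq4\pi\delta\bA.
\]
The dual of \eqref{var} gives $\chi_{0,\tz}\geq(1-2\delta)\chi_\rG$. Expanding \eqref{g2} to second order in $g$ gives $\chi_{0,\tz}\leq\chi\leq\chi_{z,0}$. Finally,
\[
\chi_\rG=\frac1{2\pi}\nabla^*(\omega^2\bB^{-1}+\nabla\bA\nabla^*)^{-1}\nabla
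\]
is bounded by $\bA^{-1}/2\pi$ and lies between $(1-C\epsilon)\chi_0$ and $(1+C\epsilon)\chi_0$. Thus $\|\chi-\chi_0\|\leq C(\delta+\epsilon)$ with $C$ independent of $\delta$.
\end{proof}

\subsection{Scales and configurations}
From now on $\tz=0$, and we write $\Delta=\Delta_\theta$ and $\cG=\cG_\theta$.

\paragraph{Parameters.}
For small $\delta$, condition \eqref{irr} lets us fix $\gamma>0$ with
\begin{equation}\label{gamma}
(1-3\delta)\Delta(Q)\geq d+2\gamma\qquad\text{for all }Q\in\cG\setminus\{0\}.
\end{equation}
Next fix $0<\alpha\leq\delta$ with $\gamma/\alpha\geq2d+\gamma+1+4\Delta(e)$. A length $R$ depending only on $\delta,A,B$ is fixed below. We then take $\ell_0$ large, and finally $\epsilon$ small. Set
\begin{equation}
L_k=\ell_k^\alpha,\qquad\ell_{k+1}=L_k\ell_k,\qquad\epsilon_k=\ell_k^{-\gamma},\qquad t_k=L_k^d\epsilon_k.
\end{equation}
The choice of $\alpha$ gives
\begin{equation}\label{params}
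t_k^2\leq\epsilon_{k+1}/L_k,\qquad t_k\leq L_k^{-4\Delta(e)},\qquad t_k\leq\ell_k^{-\gamma/2}.
\end{equation}

Let $w_k=100^k\ell_0$ for the parallel array and $w_k=\ell_k$ for the crossed array. We use the norms
\begin{equation}
|(\vx,\tau)|_k=\max\bigl(|x_+|/\ell_k,\ |\tau|/\ell_k,\ |x_-|/w_k\bigr).
\end{equation}
We require $L_0\geq100$, so that $|\cdot|_{k+1}\leq|\cdot|_k/100$. Let $U_k(u)$ be the box of points at $|\cdot|_k$-distance at most 1 from $u$. A chain, taken together with time, is a {\em sheet} with coordinates $y=(x,\tau)$. A sheet that meets $U_k(u)$ does so in a square of half-side $\ell_k$.

We partition space-time into {\em $k$-cells}, which are half-open cubes of side $1/5$ in the norm $|\cdot|_k$. A $(k+1)$-cell meets at most $CL_k^d$ $k$-cells. This is the only place where the value of $d$ comes from.

\paragraph{Localized Gaussian variables.}
The form $\cE$ is not local, so we dominate it by one that is. Choose an even trigonometric polynomial $D$ with $(1+\delta)/A\leq D\leq(1+2\delta)/A$, and let
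\[
\tilde\cE(a)=\frac1{2\pi}\int d\tau\,\bigl[(\dot a,D\dot a)+(1+\delta)(\nabla a,B\nabla a)\bigr].
\]
For small $\epsilon$ we have $\cE\leq\tilde\cE\leq(1+2\delta)\cE_0$. We take $R$ larger than the degrees of $D$ and $B$, and $\ell_0\geq R$.

A {\em test function} is a function on points that is Lipschitz and compactly supported in $\tau$. For a test function $a$, let $\Xi_a$ be the sum of the Wiener integral $\cE(a,\theta)$ and of an independent centered Gaussian process with covariance $\tilde\cE-\cE$. Then
\begin{equation}
\E[\Xi_a\theta(u)]=a(u),\qquad\E[\Xi_a\Xi_b]=\tilde\cE(a,b).
\end{equation}
All Gaussian variables below are linear combinations of the $\theta(u)$ and the $\Xi_a$.

We say that such a variable $\xi$ is {\em localized in a box $U$ with charge $Q$} if $Q$ is supported on chains meeting $U$, and
\[
\E[\xi\,\Xi_a]=\sum_jQ_ja_j
\]
for every test function $a$ that equals a constant $a_j$ on the part of each sheet $j$ in $U$. Thus $\theta(\rho)$ is localized in any box containing the support of $\rho$, with charge the vector $[\rho]$ of sums of $\rho$ over the sheets. If $a$ is supported further than $R$ from the boundary of $\Lambda_{2N}$, then $\Xi_a$ is localized with charge zero in any box containing the $R$-neighborhood of its support.

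If $\E[\xi'\Xi_a]=0$, comparing variances gives
\begin{equation}\label{translate}
\E\,\ee^{\pm\ii\xi+\ii\xi'}=\ee^{-\E[\xi\Xi_a]+\tilde\cE(a)/2}\;\E\,\ee^{\pm\ii(\xi-\Xi_a)+\ii\xi'}.
\end{equation}

\paragraph{Configurations.}
A {\em term} is a factor $1+z\cos(\xi+\sigma(\rho))$. Here $z\geq0$, $\xi$ is a Gaussian variable, and $\rho$ is a finitely supported integer-valued function on points. Each term has a {\em center} in $\Lambda_N\times\R$, a {\em charge} $[\rho]\in\cG$, and a {\em weight}
\[
\zeta=z(1+\|\rho\|_1)^2.
\]
A term is {\em localized in $U$} if $\rho$ is supported in $U$ and $\xi$ is localized in $U$ with charge $[\rho]$.

\begin{definition}
A {\em $k$-configuration} $W$ is a finite product of terms of two kinds.
\begin{itemize}
\item {\em Active terms} have weight at most $\epsilon_k$ and are localized in $U_k(u)$, where $u$ is the center. Each $k$-cell contains at most one such center.
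\item {\em Frozen terms} have a level $i<k$. They have charge zero and weight at most $C_0t_i$, and are localized in $U_i(u)$. Centers of the same level $i$ are at $|\cdot|_{i+1}$-distance larger than $1/5$.
\end{itemize}
\end{definition}
The absolute constant $C_0$ is the one in the next lemma. For large $\ell_0$, all weights are at most $1/2$. In all convex combinations below, the coefficients are independent of $\sigma$ and of the values of the Gaussian variables.

\begin{lemma}[Isolation]\label{isolation}
The product of the active terms of a $k$-configuration is a finite convex combination of products of new terms with the following properties. For each new term, $(\xi,\rho)$ is a signed sum of the pairs $(\xi,\rho)$ of some old terms, its {\em constituents}. No old term is used twice. With distances measured between centers in the norm $|\cdot|_{k+1}$:

\noindent{\bf (a)} The center of a new term is that of a constituent, and its constituents are within distance $3/5$ of each other. Different new terms have centers in different $(k+1)$-cells.

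\noindent{\bf (b)} A {\em simple} term, i.e.\ one with a single constituent, has weight at most $C_0t_k$. It is at distance larger than $1/5$ from all constituents of the other new terms.

\noindent{\bf (c)} Any other term has weight at most $C_0t_k^2$.
\end{lemma}
\noindent({\em Proof:} See Appendix~\ref{appiso}.)

\begin{lemma}[Spin waves]\label{spinwave}
Let $\ell_{k+1}\leq N$ and $u\in\Lambda_N\times\R$. Let $Q$ be a real charge vector supported on chains meeting $U_k(u)$, and let a $k$-configuration be given. There is a test function $a$ such that:

\noindent{\bf (a)} $a$ is supported within $|\cdot|_{k+1}$-distance $1/20$ of $u$;

\noindent{\bf (b)} on each sheet $j$, $a$ equals a constant $a_j$ in $U_k(u)$, and it is constant in the box of each frozen term;

\noindent{\bf (c)} $\sum_jQ_ja_j-\frac12\tilde\cE(a)\geq(1-3\delta)\Delta(Q)\log L_k$.
\end{lemma}
\noindent({\em Proof:} See Appendix~\ref{appspin}.)

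\subsection{Proof of Proposition~\ref{onesided}}\label{proofprop}
\paragraph{The initial step.}
By bounded convergence, we may replace the exponential in \eqref{Z} by
\[
\prod_{q}\ \prod_{\tau\in M^{-1}\Z\cap[-T,T]}\bigl[1+M^{-1}z_q\cos(\theta(q,\tau)+\sigma(q,\tau))\bigr],
\]
provided our bounds are uniform in $M$. Give each factor a center in the support of $q$ at time $\tau$. The total weight in a $0$-cell is at most $C\ell_0^3\epsilon$. Apply the merging formula of Appendix~\ref{appiso}, Equation~\eqref{merge1}, in each $0$-cell. If $\ell_0\geq2R_*$ and $\epsilon$ is small, this writes the product as a convex combination of $0$-configurations.

\paragraph{The induction step.}
Let $\ell_{k+1}\leq N$, and let $W$ be a $k$-configuration. We show that $\E W$ is a convex combination of expectations of $(k+1)$-configurations, simultaneously for all $\sigma$.

Apply Lemma~\ref{isolation} and consider one of the resulting products. There are three kinds of new terms.
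\begin{itemize}
\item Terms that are not simple stay active. They are localized in the $(k+1)$-box around their center, and their weight is at most $C_0t_k^2\leq\epsilon_{k+1}$ by \eqref{params}.
\item Simple terms with charge zero are frozen at level $k$.
\item For each simple term with charge $Q\neq0$, in turn, take the spin wave $a$ of Lemma~\ref{spinwave} for $Q$ and the old frozen terms, centered at that term.
\end{itemize}
In the last case, we claim that the variables $\xi'$ of all other terms satisfy $\E[\xi'\Xi_a]=0$. For old frozen terms this follows from Lemma~\ref{spinwave}(b), since they have charge zero. The constituents of the other new terms are localized within $|\cdot|_{k+1}$-distance $1/100$ of their centers. Simple terms that were already treated are localized within distance $6/100$. By Lemma~\ref{isolation}(b), $a$ vanishes on all these boxes, and the claim follows.

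Expand the other terms in exponentials and use \eqref{translate}. The expectation is unchanged if we replace $\xi$ by $\xi-\Xi_a$ and multiply $z$ by a factor which, by \eqref{gamma}, is at most $L_k^{-d-2\gamma}$. The term keeps its charge and stays active. Its new weight is at most $C_0\epsilon_kL_k^{-2\gamma}\leq\epsilon_{k+1}$. This completes the step.

\paragraph{Proof of (a).}
Set $\sigma=0$. Fix points $u_1,u_2$ on chains $j_1,j_2$, and let $N$ be large. A {\em $k$-source} at $u_i$ is a Gaussian variable localized in $U_k(u_i)$ with charge in $\pm\lambda e_{j_i}+\cG$. Define
\[
M_k=\sup\frac{|\E[\ee^{\ii\xi_1+\ii\xi_2}W]|}{\E W},
\]
where the supremum is over $k$-configurations $W$ and $k$-sources $\xi_i$ at $u_i$. Then $M_k\leq1$. By \eqref{dyson} and the initial step, $\Gamma^\lambda_\theta(u_1,u_2)\leq M_0$. We claim that, with $\Delta'=(1-3\delta)\bar\Delta_\theta(\lambda)$,
\begin{equation}\label{rec}
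M_k\leq CL_k^{-2\Delta'}M_{k+1}\qquad\text{if }|u_1-u_2|_{k+1}>2.
\end{equation}

Lemma~\ref{isolation} is a pointwise identity, so it suffices to bound the ratio for one of the products it yields. Write this product, including the old frozen terms, as $W_1W_2W'$. Here $W_i$ collects the new terms having a constituent within $|\cdot|_{k+1}$-distance $1/5$ of $u_i$. By Lemma~\ref{isolation}(a), $W_i$ has a bounded number of terms, all localized in $U_{k+1}(u_i)$, and $W_1,W_2$ have no term in common. Hence $W_i\geq1-Ct_k$, and
\begin{equation}\label{absorb}
\ee^{\ii\xi_i}W_i=\ee^{\ii\xi_i}+\sum_lb_l\,\ee^{\ii\xi_{i,l}},\qquad\sum_l|b_l|\leq Ct_k,
\end{equation}
where the $\xi_{i,l}$ are $(k+1)$-sources at $u_i$.

Carry out the rest of the induction step on $W'$. This gives a $(k+1)$-configuration $W''$ with $\E W'=\E W''$. The spin waves used vanish on $U_k(u_i)$ and on the boxes of all constituents of $W_1$ and $W_2$. So $W'$ may also be replaced by $W''$ in the presence of the exponentials in \eqref{absorb}.

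For the first summand $\ee^{\ii\xi_i}$ in \eqref{absorb}, apply \eqref{translate} with the spin wave at $u_i$ for the charge of $\xi_i$. This is allowed because the constituents of $W'$ are further than $1/5$ from $u_i$, and the other source is further still. It turns $\xi_i$ into a $(k+1)$-source and gains a factor at most $L_k^{-\Delta'}$. The ratio is therefore at most
\[
(1-Ct_k)^{-2}(L_k^{-\Delta'}+Ct_k)^2M_{k+1}.
\]
Since $\Delta'\leq4\Delta(e)$, \eqref{params} gives $t_k\leq L_k^{-\Delta'}$, and \eqref{rec} follows.

Let $k_*$ be the least $k\geq0$ with $|u_1-u_2|_{k+1}\leq2$. We may assume $\bar\Delta_\theta(\lambda)>0$. Iterating \eqref{rec}, and using that $\ell_k$ grows doubly exponentially,
\[
M_0\leq C^{k_*}(\ell_0/\ell_{k_*})^{2\Delta'}\leq C'\,\ell_{k_*}^{-2(1-4\delta)\bar\Delta_\theta(\lambda)}.
\]
We have $2\ell_{k_*}^{1+\alpha}\geq|u_1-u_2|$ and $\alpha\leq\delta$, which gives the power law. For the parallel array, the transverse separation is at most $2\cdot100^{k_*+1}\ell_0$, while $\log\ell_{k_*}=(1+\alpha)^{k_*}\log\ell_0$. This gives the stretched exponential bound.

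\paragraph{Proof of (b).}
Let $N\geq\ell_0$, and define $K$ by $\ell_K\leq N<\ell_{K+1}$. By the induction step, it suffices to prove \eqref{stiff} with $Z_T$ replaced by the expectation of a $K$-configuration $W$.

The probability measure proportional to $W|_{\sigma=0}$ times the Gaussian measure is invariant under changing the sign of all Gaussian variables. For $z\leq1/2$, the function $t\mapsto\log(1+z\cos t)$ is even and $2\pi$-periodic, with second derivative bounded by $Cz$. Apply Jensen's inequality and symmetrize. The first-order terms cancel, and we obtain
\begin{equation}\label{jensen}
\log\frac{\E W}{\E W|_{\sigma=0}}\geq-C\sum_{\text{terms}}z\,{\rm dist}(\sigma(\rho),2\pi\Z)^2.
\end{equation}

Write $\partial\sigma=(\nabla\sigma,\dot\sigma)$, so that $\|\partial\sigma\|_2^2\leq C\cE(\sigma)$. If $\sigma$ is continuous on a square $Y\subset\Z\times\R$ of side $\ell\geq2$, then
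\begin{equation}\label{osc}
{\rm osc}_Y\,\sigma\leq C\log\ell\;\|\partial\sigma\|_{L^2(Y)}.
\end{equation}
Indeed, by the scale invariant 2D Poincar\'e inequality, averages over nested squares of comparable side differ by at most $C\|\partial\sigma\|_{L^2(Y)}$. After $O(\log\ell)$ steps one reaches a unit square, where the 1D Sobolev inequality in $\tau$ controls point values.

Now suppose only that $\nabla\sigma$ has no jump in $Y$. Then the jumps of $\sigma$ in $Y$ are independent of $x$. We can remove them by subtracting a $2\pi\Z$-valued function of $\tau$. This changes neither $\partial\sigma$ nor $\sigma(\rho)$ modulo $2\pi$.

Consider a frozen term of level $i$ with box $U$. It is neutral on each sheet. If $\nabla\sigma$ has no jump in $U$, then \eqref{osc} bounds its summand in \eqref{jensen} by $C\zeta\log^2\!\ell_i\,\|\partial\sigma\|^2_{L^2(U)}$. Otherwise the summand is at most $\pi^2\zeta$. Boxes of the same level are disjoint, so level $i$ contributes at most
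\begin{equation}\label{level}
Ct_i\bigl(\log^2\!\ell_{i+1}\;\cE(\sigma)+J(\sigma)\bigr).
\end{equation}

For an active term, enlarge its square on each sheet to a square of side $4N$ containing the end $x=-2N$, where $\sigma=0$. Then \eqref{osc} bounds $|\sigma|$ itself, and neutrality is not needed. Each point lies in the enlarged squares of at most $CL_K^2$ active terms. Since $L_K^2\epsilon_K\leq t_K$, these terms contribute at most \eqref{level} with $i=K$.

By \eqref{params}, $\sum_it_i\log^2\ell_{i+1}\to0$ as $\ell_0\to\infty$. This proves \eqref{stiff}.\qed

\section{Final remarks}\label{final}
\noindent{\bf 1.} We have shown that a 2D array of Luttinger chains can be a critical, compressible phase although no charge is conserved on individual chains. The phase persists under small changes of the forward scattering, and under all small non-negative Josephson and backscattering couplings of bounded range and order that conserve the parity of the two total charges.

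\medskip
\noindent{\bf 2.} Hopping of unpaired fermions, which is the term discussed in \cite{dWL}, Section~5, Remark~5, involves $\theta$ and $\phi$ in the same vertex operator. Proposition~\ref{ginibre} does not apply to it, and stability under this term remains open. The same holds for couplings of frustrated sign. For large $\beta$ in Theorem~\ref{existence}, all these terms are irrelevant by power counting. In the weakly coupled example of Remark~\ref{weak}, single-fermion hopping would be relevant. We make no claim about the $t$-$t'$-$V$ model that motivated \cite{dWL}.

\medskip
\noindent{\bf 3.} The Mattis model itself has constant $\kappa$. Pair hopping and interchain backscattering then have dimensions $4/\kappa$ and $\kappa$, so \eqref{irr} cannot hold for both. Theorem~\ref{stability} applies to its lattice version, for small $\gamma_2$, with pair hopping if $\kappa<4/3$ and with interchain backscattering if $\kappa>3$. For both at once, a transverse momentum dependence of $\kappa$ is necessary.

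\medskip
\noindent{\bf 4.} The threshold $d=2$ is the one given by power counting. We do not know whether $d=3$ is optimal for crossed chains. We determine the exponents only up to a relative error that tends to zero with the couplings, and for the fermion two-point function we have only an upper bound. Exact asymptotics would require following the renormalization of $A$ and $B$.

\appendix
\section{Correlation inequalities: proofs}\label{appA}
We prove Proposition~\ref{ginibre}. Take two independent copies of the system, with the same $H_\rG$ and with couplings $z^{(1)}\leq z^{(2)}$ and $\tz^{(1)}\geq\tz^{(2)}$. Introduce new canonical variables by
\[
\theta^{(1)}=\frac{\theta^++\theta^-}{\sqrt2},\qquad\theta^{(2)}=\frac{\theta^+-\theta^-}{\sqrt2},
\]
and likewise for $\phi$. The sum of the two quadratic Hamiltonians has the same form in the new variables. Tensor products below refer to the factors $\pm$.

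A bar denotes complex conjugation of operators in the $\theta$-representation, so $\bar\theta=\theta$ and $\bar\phi=-\phi$. On time-ordered products it acts factor by factor. Since $H_\rG$ and its ground state are real, $\langle\bar F\rangle_\rG=\overline{\langle F\rangle_\rG}$.

Let $c_\theta=\cos(\theta(f)/\sqrt2)$ and $s_\theta=\sin(\theta(f)/\sqrt2)$, and define $c_\phi,s_\phi$ in the same way from $\phi(g)$. Then $\bar s_\phi=-s_\phi$, while the other three are real. The addition formulas give
\begin{equation}\label{add}
\begin{aligned}
\cos\theta^{(2)}(f)+\cos\theta^{(1)}(f)&=2c_\theta\otimes\bar c_\theta,\\
\cos\theta^{(2)}(f)-\cos\theta^{(1)}(f)&=2s_\theta\otimes\bar s_\theta,\\
\cos\phi^{(1)}(g)+\cos\phi^{(2)}(g)&=2c_\phi\otimes\bar c_\phi,\\
\cos\phi^{(1)}(g)-\cos\phi^{(2)}(g)&=2s_\phi\otimes\bar s_\phi.
\end{aligned}
\end{equation}
By the ordering of the couplings, $V^{(1)}+V^{(2)}$ is therefore a finite sum of operators $O\otimes\bar O$, with $O$ bounded and with non-negative coefficients.

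Let $F,F'$ be linear combinations of time-labeled products of exponentials of the fields. Define $[F,F']=\langle F\otimes\bar F'\rangle$ in the doubled system, and expand the numerator in \eqref{dyson}. The series converges absolutely. It is a sum and integral, with non-negative coefficients, of the products
\[
\langle F\,O_1(\tau_1)\cdots O_l(\tau_l)\rangle_\rG\;\overline{\langle F'\,O_1(\tau_1)\cdots O_l(\tau_l)\rangle_\rG}.
\]
Hence $[\cdot,\cdot]$ is a positive semidefinite sesquilinear form.

The identities \eqref{add} also hold when $f$ and $g$ involve several times. Their second and fourth lines give
\[
\langle\cos\theta(f)\rangle^{(2)}\geq\langle\cos\theta(f)\rangle^{(1)},\qquad\langle\cos\phi(g)\rangle^{(1)}\geq\langle\cos\phi(g)\rangle^{(2)}.
\]
The first and third lines, for equal copies, give non-negativity. This proves \eqref{g1} and \eqref{g2}.

For \eqref{g3}, take equal copies and $F=\ee^{\ii[\theta(f)+\phi(g)]/\sqrt2}$. Then
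\begin{gather*}
F\otimes F=\ee^{\ii[\theta^{(1)}(f)+\phi^{(1)}(g)]},\\
F\otimes\bar F=\ee^{\ii\theta^{(2)}(f)}\ee^{\ii\phi^{(1)}(g)},\qquad\bar F\otimes F=\ee^{-\ii\theta^{(2)}(f)}\ee^{\ii\phi^{(1)}(g)}.
\end{gather*}
So \eqref{g3} is the Cauchy--Schwarz inequality $|[F,\bar F]|^2\leq[F,F]\,[\bar F,\bar F]$.\qed

\section{Multiscale expansion: additional details}
\subsection{Proof of Lemma~\ref{isolation}}\label{appiso}
In this subsection we absorb $\sigma(\rho_i)$ into $\xi_i$. We use two merging formulas. The first is
\begin{equation}\label{merge1}
\prod_i(1+z_i\cos\xi_i)=1+\sum_{\nu\neq0}c_\nu\cos\Bigl(\sum_i\nu_i\xi_i\Bigr),\qquad c_\nu=\prod_i(z_i/2)^{|\nu_i|},
\end{equation}
where $\nu_i\in\{0,\pm1\}$. Suppose that $\sum_i\zeta_i\leq t\leq1$, and let
\[
\zeta_\nu=c_\nu\Bigl(1+\Bigl\|\sum_i\nu_i\rho_i\Bigr\|_1\Bigr)^2.
\]
The function $(1+\|\rho\|_1)^2$ is submultiplicative. So the $\zeta_\nu$ with $\|\nu\|_1=1$ sum to at most $t$, and the others sum to at most $\ee^t-1-t\leq t^2$. Assign the probability $\zeta_\nu/2t$ to $\nu$ in the first case and $\zeta_\nu/2t^2$ in the second, and give the remaining probability to the constant 1. Then \eqref{merge1} becomes a convex combination of single terms. These are the constant 1, simple terms of weight $2t$, and non-simple terms of weight $2t^2$. The number of factors does not enter.

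The second formula is
\begin{equation}\label{merge2}
\begin{split}
(1+z_1\cos\xi_1)(1+z_2\cos\xi_2)={}&\tfrac14\sum_{i=1,2}(1+4z_i\cos\xi_i)\\&+\tfrac14\sum_\pm\bigl(1+2z_1z_2\cos(\xi_1\pm\xi_2)\bigr).
\end{split}
\end{equation}
Thus either one term is deleted and the weight of the other is multiplied by 4, or the two combine into a term of weight at most $2\zeta_1\zeta_2$.

We apply these formulas in three steps, each time to every product obtained so far.
\begin{enumerate}
\item Apply \eqref{merge1} in each $(k+1)$-cell, with $t=Ct_k$. This leaves at most one term per cell.
\item As long as two simple terms are within distance $1/5$, apply \eqref{merge2} to them. When this stops, call the set of constituents of a non-simple term its {\em core}. A core has diameter at most $1/5$. Choose the center of the term in its core.
\item As long as a simple term is within distance $1/5$ of the core of a non-simple term, apply \eqref{merge2} to these two. If they combine, the core and center are kept.
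\end{enumerate}
Each use of \eqref{merge2} lowers the number of terms, so the procedure ends.

All constituents of a term lie within $1/5$ of its core, which gives the diameter $3/5$. Each term from Step~1 enters at most one final term, so centers lie in different cells. This proves (a).

At the end, a simple term is further than $1/5$ from the other simple terms and from all cores. It is also further than $1/5$ from the constituents outside the cores, because these were simple terms after Step~2. This proves the separation in (b).

It remains to bound the weights. Whenever the weight of a term is multiplied by 4, a term from Step~1 in one of a bounded number of nearby cells is deleted for good. So this happens a bounded number of times, and simple terms always have weight at most $Ct_k\leq1/2$. A non-simple term has weight at most $Ct_k^2$ when it is formed, and combining it with a simple term does not increase its weight. This proves (b) and (c), with an absolute constant $C_0$.\qed

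\subsection{Proof of Lemma~\ref{spinwave}}\label{appspin}
The form $\tilde\cE$ does not couple the two values of $s$, so we treat them separately. On each sheet we measure $y=(x,\tau)$ from the projection of $u$. We first define functions of $y\in\R^2$, and restrict them to $\Z\times\R$ later. Note that $\|Q\|_2^2\leq C\Delta(Q)$.

\paragraph{The logarithmic profile.}
Let $r_p(y)=\sqrt{x^2+v(p)^2\tau^2}$, so that $|y|/C_1\leq r_p(y)\leq C_1|y|$. Choose a smooth non-increasing function $F$ with $|F'|\leq1$ and $|F''|\leq C$ such that
\[
F(\log r)=h\ \text{ for }r\leq3C_1\ell_k,\qquad F(\log r)=0\ \text{ for }r\geq\frac{\ell_{k+1}}{40C_1},
\]
where $h=\log L_k-C$. Let $f(y,p)=F(\log r_p(y))/\kappa(p)$. Consider the function whose transverse Fourier transform is $f(y,p)\hat Q(p)$.

Its pairing with $Q$ at $y=0$ is $2h\Delta(Q)$. To compute the continuum version of its energy $\cE_0$, change variables from $\tau$ to $v(p)\tau$ and use $v^2/A=B$ and $B/v=\kappa$. This gives
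\[
\int\frac{dp}{2\pi}\frac{|\hat Q(p)|^2}{\kappa(p)}\int F'(t)^2dt\leq2h\Delta(Q).
\]

\paragraph{Transverse truncation.}
Replace $f(y,\cdot)$ by its Fej\'er mean of order $R$, and call the resulting functions $a^0_j(y)$. They vanish on chains further than $R$ from the support of $Q$. They are constant for $|y|\leq3\ell_k$ and zero for $|y|\geq\ell_{k+1}/40$.

The functions $1/\kappa(p)$ and $|y|\,\partial_yf(y,p)$ are bounded and Lipschitz in $p$, uniformly in $y$ and $k$. So their Fej\'er means converge uniformly. The pairing and the energy therefore change by at most $\varepsilon_R\|Q\|_2^2\log L_k$, where $\varepsilon_R\to0$ as $R\to\infty$, uniformly in $k$, $\ell_0$ and $Q$.

Second derivatives in $y$ are $O(|y|^{-2})$. Hence restricting to $\Z\times\R$ changes the energy by $O(\|Q\|_2^2/\ell_k)$. Moreover,
\begin{equation}\label{pointwise}
|\partial_ya^0_j(y)|\leq b_j/|y|,\qquad\sum_jb_j^2\leq C_R\|Q\|_2^2,
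\end{equation}
where $b_j$ is a constant times the sum of $|Q_{j'}|$ over the chains within distance $R$ of $j$.

\paragraph{Flattening.}
Fix a sheet $j$ and a level $i<k$. The frozen boxes of level $i$ meet the sheet in squares of half-side $\ell_i$. The centers of two such boxes have transverse distance at most $1/50$ in the norm $|\cdot|_{i+1}$. So the centers of the squares are further than $\ell_{i+1}/5$ apart.

Define $\Psi_i:\R^2\to\R^2$ as follows. Within distance $3\ell_i$ of a center, it is the radial map that sends the distance $t$ from that center to $3\max(t-2\ell_i,0)$. Elsewhere it is the identity. This map is $C$-Lipschitz and moves points by at most $2\ell_i$. Set
\[
a_j=a_j^0\circ\Psi_{k-1}\circ\dots\circ\Psi_0.
\]
The maps of levels below $i$ together move points by at most $\ell_i/2$. They therefore send a frozen square of level $i$ into the concentric square of half-side $2\ell_i$, which $\Psi_i$ collapses to a point. So $a_j$ is constant on every frozen square.

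For the same reason, $a_j=a_j^0(0)$ for $|y|\leq2\ell_k+1$, and $a_j=0$ for $|y|\geq\ell_{k+1}/20$. The transverse extent of $a$ is at most $1/50$ in the norm $|\cdot|_{k+1}$. This proves (a) and (b). The condition $\ell_{k+1}\leq N$ keeps the support further than $R$ from the boundary of $\Lambda_{2N}$.

To estimate the cost of flattening, let $Y_i$ be the union of the squares of half-side $5\ell_i$ around the centers of level $i$. Let $\mathsf n(y)$ be the number of levels $i$ with $y\in Y_i$. On the unit neighborhood of $y$, the composed map is $C^{\mathsf n(y)}$-Lipschitz, and it is the identity if $\mathsf n(y)=0$. With \eqref{pointwise}, this gives
\[
|\partial(a_j-a_j^0)(y)|^2\leq\frac{Cb_j^2}{|y|^2}\Bigl(\prod_{i<k}(1+C1_{Y_i}(y))-1\Bigr)
\]
for $2\ell_k\leq|y|\leq\ell_{k+1}$. The left-hand side vanishes for other $y$.

The set $Y_i$ fills at most a fraction $CL_i^{-2}$ of any square of side at least $\ell_{i+1}$. Apply this successively, starting from the largest level. It shows that an intersection $Y_{i_1}\cap\dots\cap Y_{i_l}$ of distinct levels fills at most a fraction $\prod_{t}CL_{i_t}^{-2}$ of a square of side $\ell_k$. On such a square the bracket above therefore has average at most
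\[
\prod_i(1+CL_i^{-2})-1\leq CL_0^{-2}.
\]
Summing over squares and sheets,
\[
\cE_0(a-a^0)\leq C_RL_0^{-2}\|Q\|_2^2\log L_k.
\]

\paragraph{Conclusion.}
Choose first $R$ and then $\ell_0$ large. All errors above are then an arbitrarily small multiple of $\Delta(Q)\log L_k$. Since $\tilde\cE\leq(1+2\delta)\cE_0$, the main terms give
\[
2h\Delta(Q)-(1+2\delta)h\Delta(Q)=(1-2\delta)h\Delta(Q).
\]
This proves (c).\qed

\section{Gaussian computations}\label{appC}
\paragraph{Two-point functions.}
Let $u,u'$ lie on the same chain, with separation $(x,\tau)$. For $\bA=A$ and $\bB=B$, the normal modes are plane waves across the chains and the functions $\sin(k(\cdot+2N))$ along them. Here $k=\pi(2l-1)/(8N+1)$, and the frequencies are $v(p)\hat k$.

The variance of $\theta(u)-\theta(u')$ is then a Riemann sum, plus a sum with alternating signs that vanishes as $N\to\infty$. Its limit is
\[
\iint_{[-\pi,\pi]^2}\frac{dp\,dk}{(2\pi)^2}\frac{2\pi}{\kappa(p)\hat k}\bigl(1-\ee^{-v(p)\hat k|\tau|}\cos kx\bigr)=4\Delta_\theta(e)\log(1+|u-u'|)+O(1).
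\]
For general $\bA,\bB$ we have $\cE\geq(1-C\epsilon)\cE_0$. Together with duality, this gives, for $X=\theta,\phi$,
\begin{equation}\label{gauss}
\limsup_{N\to\infty}\bigl\langle(X(u)-X(u'))^2\bigr\rangle_\rG\leq4(1+C\epsilon)\Delta_X(e)\log(1+|u-u'|)+C.
\end{equation}

\paragraph{The shift created by $\ee^{\ii\phi(g)}$.}
Let $g$ be integer-valued and $\sigma(u)=\ii\langle\phi(g)\theta(u)\rangle_\rG$. This is real, because $\theta$ is a real operator and $\phi$ an imaginary one. By \eqref{ccr}, $\sigma_j(x,\cdot)$ jumps at time $\tau$ by $-2\pi\sum_{x'\leq x}g_j(x',\tau)$. So $\sigma$ is a shift, and $\nabla\sigma$ jumps exactly on the support of $g$.

It suffices to check $\cE(\sigma)=\langle\phi(g)^2\rangle_\rG$ for one normal mode, with Hamiltonian $(P^2+\omega^2Y^2)/2$ and $\phi(g)=\sum_ib_iP(\tau_i)$. Then
\[
\sigma(\tau)=-\tfrac12\sum_ib_i\,{\rm sgn}(\tau-\tau_i)\,\ee^{-\omega|\tau-\tau_i|},
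\]
and, with the jumps left out of $\dot\sigma$,
\[
\int(\dot\sigma^2+\omega^2\sigma^2)d\tau=\sum_{i,i'}b_ib_{i'}\frac\omega2\,\ee^{-\omega|\tau_i-\tau_{i'}|}=\langle\phi(g)^2\rangle_\rG.
\]

\end{document}
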